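\documentclass[10pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}
\usepackage[bookmarks=false]{hyperref}

\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\mathfrak{ad}}
\newcommand{\Ell}{\mathcal{L}(V_{0},V_{1})}
\newcommand{\svo}{s(V_{0})}

\begin{document}

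\title{The Splitting Range of the Equivariant Miller Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{isometry, Miller splitting, equivariant stable homotopy, Euler class, Borsuk--Ulam theorem}
\subjclass{55P42, 55P91}

\begin{abstract}
For complex representations $V_{0}$ and $V_{1}$ of a compact Lie group $G$, Ullman built a tower of $G$--spectra with the space of linear isometries $V_{0}\to V_{1}$ at the top and Thom spectra as layers. He conjectured that its stages are those of Miller's filtration when $V_{0}$ is a subrepresentation of $V_{1}$. We prove the conjecture, in an unstable form and over the real, complex and quaternionic numbers. For arbitrary $V_{0}$ and $V_{1}$ we determine exactly how far the tower splits. Let $\ell$ be the least dimension of an irreducible representation of a closed subgroup that occurs more often in $V_{0}$ than in $V_{1}$. Then the first nonzero attaching map is the $\ell$th, and any $\ell$ consecutive layers split. Beyond this stage, deciding whether a single attaching map vanishes includes the stable Borsuk--Ulam problem for complex representations of every finite group.
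\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Introduction}

Fix a compact Lie group $G$ and let $\K$ be $\R$, $\C$ or $\mathbb{H}$. Take two representations $V_{0}$ and $V_{1}$ of $G$ on inner product spaces over $\K$, with $1\leqslant d:=\dim(V_{0})\leqslant\dim(V_{1})$. The group acts by conjugation on the Stiefel manifold $\Ell$ of linear isometries. We ask how much of Miller's stable splitting of this manifold \cite{Miller} survives the action.

For $\K=\C$, Ullman \cite[Theorem 4.1]{Ullman} constructed a tower of $G$--spectra
\[
\Ell_{+}=X_{d}\to X_{d-1}\to\ldots\to X_{1}\to X_{0}=S^{0}
\]
together with cofibre sequences
\[
L_{k}\to X_{k}\overset{\pi_{k}}{\to}X_{k-1}\overset{\delta_{k}}{\to}\Sigma L_{k},\qquad L_{k}\simeq G_{k}(V_{0})^{\Hom(T,V_{1}-V_{0})\oplus\ad(T)}.
\]
Here $T$ is the tautological bundle on the Grassmannian $G_{k}(V_{0})$ and $\ad(T)$ is its bundle of skew-adjoint endomorphisms. We check below that the same holds for every $\K$. Write $\epsilon_{k}\co X_{k}\to S^{0}$ for the map down the tower. For $0\leqslant j\leqslant k\leqslant d$ let $X_{j,k}$ be the fibre of $X_{k}\to X_{j-1}$, where $X_{-1}$ is a point. We say that \emph{the segment $[j,k]$ splits} if $X_{j,i}\to X_{j,i-1}$ has a section for all $j<i\leqslant k$. In that case $X_{j,k}\simeq L_{j}\vee\ldots\vee L_{k}$. The tower splits if $[0,d]$ does.

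Call an irreducible representation of a closed subgroup $H\leqslant G$ \emph{deficient} if its multiplicity in $V_{0}|_{H}$ exceeds its multiplicity in $V_{1}|_{H}$. Define
\[
\ell:=\min\{\dim(\rho):\rho\text{ is a deficient irreducible representation of some closed subgroup of }G\}.
\]
Thus $\ell=\infty$ if $V_{0}$ is isomorphic to a subrepresentation of $V_{1}$, and $1\leqslant\ell\leqslant d$ otherwise. Our main result says that this number is the splitting range of the tower.

\begin{introthm}\label{IntroRange}
For $1\leqslant m\leqslant d$ the following are equivalent.
\begin{enumerate}
\item $m<\ell$.
\item The map $\epsilon_{m}\co X_{m}\to S^{0}$ has a section.
\item The maps $\delta_{1},\ldots,\delta_{m}$ are all null.
\item Every segment $[j,k]$ with $k-j\leqslant m$ splits.
\end{enumerate}
\end{introthm}

So for finite $\ell$ the first nonzero attaching map is $\delta_{\ell}$. Moreover, in the spectral sequence of the tower for any equivariant homology or cohomology theory, all differentials of length less than $\ell$ vanish. Every value $1\leqslant\ell\leqslant d$ occurs, even for connected groups (Example~\ref{EveryRange}). The case $m=d$ leads to the following criterion.

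\begin{introthm}\label{IntroCriterion}
The following are equivalent.
\begin{enumerate}
\item $V_{0}$ is isomorphic to a subrepresentation of $V_{1}$.
\item The tower splits.
\item The top attaching map $\delta_{d}$ is null.
\item The $G$--spectra $\Ell_{+}$ and $\bigvee_{k=0}^{d}L_{k}$ are equivalent.
\end{enumerate}
\end{introthm}

For $\K=\C$, Ullman proved that (1) implies (2) when $d=2$ \cite[Theorem 6.5]{Ullman}. In the other direction he found an obstruction in the $K$--theory of $\delta_{1}$, and stated the converse for connected $G$ \cite[Corollary 5.3 and Theorem 5.4]{Ullman}.

Now suppose that there is an equivariant isometry $I\co V_{0}\to V_{1}$. Miller's filtration of $\Ell$ consists of the $G$--spaces
\[
F_{k}:=\{\theta\in\Ell:\rank(\theta-I)\leqslant k\}.
\]
Ullman conjectured that the composite $r_{k}\co (F_{k})_{+}\to\Ell_{+}\to X_{k}$ is always a stable equivalence, and proved this for $k=d-1$ \cite[Conjecture 6.1 and Proposition 6.4]{Ullman}; see also \cite[Chapter 7]{UllmanThesis}. The spectrum $X_{k}$ is by definition the desuspension of a $G$--space $\tilde{X}_{k}$ by the representation $\svo$ of self-adjoint endomorphisms of $V_{0}$. We prove the conjecture at the level of these spaces.

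\begin{introthm}\label{IntroConjecture}
For every $k$ the map $r_{k}\co(F_{k})_{+}\to X_{k}$ is an equivalence of $G$--spectra. Indeed, the map of spaces $\tilde{r}_{k}\co S^{\svo}\wedge(F_{k})_{+}\to\tilde{X}_{k}$ that induces it is a $G$--homotopy equivalence.
\end{introthm}

The existence of some equivariant wedge decomposition in this case is not new. It follows from Miller's argument, whose equivariance was made explicit by Crabb \cite{Crabb}, and Schwede \cite{Schwede} has given global refinements for the infinite Stiefel manifolds. Arone \cite{Arone} derived Miller's splitting from Weiss calculus by comparing a filtration with a tower running the opposite way, and our proof of Theorem~\ref{IntroConjecture} follows that pattern without using calculus. Equivariant versions of Weiss calculus are developed in \cite{Tynan} and \cite{BhattacharyaHu}. As far as we know, neither Ullman's conjecture nor the splitting range of his tower has been settled before.

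The theorems above leave the maps $\delta_{k}$ with $\ell<k<d$ undecided. One might hope that they are all nonzero, or at least that their vanishing can be read off from the deficient representations. We do not give a general criterion for them, but we show that both hopes fail (Corollary~\ref{NoCriterion}). The reason is the following.

\begin{introthm}\label{IntroBorsukUlam}
Let $M$ and $N$ be complex representations of a finite group $J$. There are explicit complex representations $V_{0}$ and $V_{1}$ of $J\times SL_{2}(\F_{5})$, with $d=3$, for which $\delta_{2}$ is null if and only if the Euler class $S(M)_{+}\to S^{0}\to S^{N}$ is stably null as a $J$--map.
\end{introthm}

This Euler class is the stable obstruction to a $J$--map between the unit spheres $S(M)\to S(N)$. The existence of such maps is a delicate question already for cyclic groups of order $p^{2}$; see \cite{CrabbBU} and the work of Stolz and Meyer discussed there.

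The main new tool is a pairing
\[
X_{j,k}\wedge X_{k-j}\to L_{k},
\]
modelled on Atiyah duality and given by a closed formula. It turns a section of $\epsilon_{m}$ into a splitting of every segment of length at most $m$. Whether that section exists can then be decided on fixed points.

Section~\ref{Conventions} fixes notation and collects four standard lemmas. In Section~\ref{Tower} we recall the tower, build models for its segments and identify the layers for every $\K$. Section~\ref{Pairing} constructs the pairing, and Section~\ref{Range} uses it to prove Theorems~\ref{IntroRange} and~\ref{IntroCriterion}. Theorem~\ref{IntroConjecture} is proved in Section~\ref{Subrepresentation} and Theorem~\ref{IntroBorsukUlam} in Section~\ref{Beyond}. We take definitions and several constructions from \cite{Ullman}, but our proofs do not rely on the results of that paper.

\section{Conventions}\label{Conventions}

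Subgroups are closed. Inner product spaces are finite dimensional. Dimensions of these spaces and linearity of maps between them refer to $\K$ unless we say otherwise. We write $\Hom_{H}$ for $H$--equivariant linear maps and $\gamma^{\dag}$ for the adjoint of $\gamma$. The real vector spaces of self-adjoint and skew-adjoint endomorphisms of $V$ are $s(V)$ and $\ad(V)$, so $\End(V)=s(V)\oplus\ad(V)$. For $\K=\C$, multiplication by $i$ identifies the two summands, which is why $s(T)$ appears in \cite{Ullman} where we have $\ad(T)$.

The eigenvalues of $\alpha\in s(V)$ are listed in \emph{decreasing} order, $a_{1}(\alpha)\geqslant a_{2}(\alpha)\geqslant\ldots$, with multiplicity. The positive and negative parts of $\alpha$ are $\alpha^{+}$ and $\alpha^{-}$; both are nonnegative and $\alpha=\alpha^{+}-\alpha^{-}$. A real number also denotes the corresponding multiple of the identity. We write $s_{0}(V)\subset s(V)$ for the traceless endomorphisms, those whose eigenvalues sum to zero.

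The one-point compactification of a locally compact space $M$ is $M_{\infty}$. A proper map extends to the compactifications, and an open subset $O\subseteq M$ has a collapse map $M_{\infty}\to O_{\infty}$. For a representation $U$ we write $S(U)$ for the unit sphere and $S^{U}$ for $U_{\infty}$.

Stable statements take place in the homotopy category of $G$--spectra indexed on a complete universe \cite{LMS}, and we omit $\Sigma^{\infty}$. Sections and retractions of maps of spectra are taken in that category. The geometric fixed point functor $\Phi^{H}$ is exact, preserves smash products and sends a based $G$--CW complex $A$ to $A^{H}$. A map of finite $G$--spectra is an equivalence if each $\Phi^{H}$ takes it to a nonequivariant equivalence.

\subsection{Technical results}\label{Technical}

The first lemma, due to Park and Suh \cite{ParkSuh,ParkSuh2}, disposes of all questions about cofibrations.

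\begin{lemma}\label{Semialgebraic}
A compact invariant semialgebraic subset of an orthogonal representation of $G$ admits a finite $G$--CW structure in which a given closed invariant semialgebraic subset is a subcomplex.
\end{lemma}

If $M$ is a closed invariant semialgebraic subset of a representation, then stereographic projection makes $M_{\infty}$ compact semialgebraic. Hence $M_{\infty}$ is a finite $G$--CW complex. If $O\subseteq M$ is open, invariant and semialgebraic, then $O_{\infty}$ is the quotient of $M_{\infty}$ by a subcomplex. The compactifications used below are all of this kind.

\begin{lemma}\label{Vanishing}
Let $M$ be a closed invariant semialgebraic subset of a representation and let $B$ be a based $G$--CW complex. If $B^{H}$ is $\dim(M^{H})$--connected for every $H$, then every stable $G$--map $M_{\infty}\to B$ is null.
\end{lemma}
\begin{proof}
Such a map is represented by a $G$--map $(U\times M)_{\infty}\to S^{U}\wedge B$ for some real representation $U$. A cell $G/H\times D^{n}$ of the source, other than the basepoint, has $n\leqslant\dim_{\R}(U^{H})+\dim(M^{H})$. So $(S^{U}\wedge B)^{H}$ is $n$--connected, and a null homotopy can be built cell by cell.
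\end{proof}

\begin{lemma}\label{Collapse}
Let $M$ be a smooth $G$--manifold without boundary and let $O\subseteq M$ be an invariant open subset, with $M_{\infty}$ and $O_{\infty}$ finite $G$--CW complexes. If the inclusion $O\to M$ is a $G$--homotopy equivalence, then the collapse $M_{\infty}\to O_{\infty}$ is a stable $G$--equivalence.
\end{lemma}
\begin{proof}
On the reduced integral cohomology of $H$--fixed points, the collapse induces the map $H_{c}^{*}(O^{H})\to H_{c}^{*}(M^{H})$ of compactly supported cohomology. On each component, Poincar\'e duality identifies this with the map that the inclusion induces on homology with coefficients in the orientation system. That map is an isomorphism, so each $\Phi^{H}$ takes the collapse to an equivalence.
\end{proof}

The last lemma is the Cayley transform, which underlies Miller's description of the strata of his filtration. See \cite[Theorem A]{Miller} and \cite[Lemma 1.13]{Crabb}, or \cite[Section 3 and Appendix B]{Schwede} for a treatment covering every $\K$.

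\begin{lemma}\label{Cayley}
Let $I\co W\to V$ be a linear isometry. The space of $\theta\in\mathcal{L}(W,V)$ with $\theta-I$ injective is homeomorphic to $\Hom(W,I(W)^{\bot})\oplus\ad(W)$, naturally for isometric isomorphisms of the data. For an equivariant isometry $I\co V_{0}\to V_{1}$, the stratum $F_{k}\setminus F_{k-1}$ is $G$--homeomorphic to the total space of $\Hom(T,I(V_{0})^{\bot})\oplus\ad(T)$ over $G_{k}(V_{0})$.
\end{lemma}

\section{The tower and its segments}\label{Tower}

We begin with the spaces of \cite[Section 4]{Ullman}, whose definition makes sense for every $\K$.

\begin{definition}\label{Stages}
For $\alpha\in\svo$ put $\lambda_{k}(\alpha):=(\alpha-a_{k+1}(\alpha))^{+}$ if $0\leqslant k<d$, and $\lambda_{d}(\alpha):=1$. Let $P_{k}(\alpha):=\IM(\lambda_{k}(\alpha))$. Give
\[
\tilde{X}_{k}':=\{(\alpha,\theta):\alpha\in\svo,\ \theta\in\mathcal{L}(P_{k}(\alpha),V_{1})\}
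\]
the quotient topology from $\svo\times\Ell$. Set $\tilde{X}_{k}:=(\tilde{X}_{k}')_{\infty}$ and $X_{k}:=S^{-\svo}\wedge\tilde{X}_{k}$.
\end{definition}

The map $(\alpha,\theta)\mapsto(\alpha,\theta\lambda_{k}(\alpha))$ on $\svo\times\Ell$ is proper, equivariant and semialgebraic. It therefore identifies $\tilde{X}_{k}'$ with a closed semialgebraic subset of $\svo\times\Hom(V_{0},V_{1})$, and the quotient map is proper.

The subspaces $P_{k}(\alpha)$ increase with $k$, and $\dim P_{k}(\alpha)\leqslant k$. If this inequality is strict then $a_{k}(\alpha)=a_{k+1}(\alpha)$, so $P_{k}(\alpha)=P_{k-1}(\alpha)$. Restricting $\theta$ gives proper surjections $\tilde{X}_{k}'\to\tilde{X}_{k-1}'$, and these induce the maps $\pi_{k}$. We have $\tilde{X}_{d}=S^{\svo}\wedge\Ell_{+}$ and $\tilde{X}_{0}=S^{\svo}$. The map $\epsilon_{k}$ comes from $\tilde{\epsilon}_{k}\co(\alpha,\theta)\mapsto\alpha$.

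Adding a real scalar to $\alpha$ does not change $P_{k}(\alpha)$. So if $A_{k}'\subset\tilde{X}_{k}'$ is the subspace where $\alpha$ is traceless and $A_{k}:=(A_{k}')_{\infty}$, then $\tilde{X}_{k}=\Sigma A_{k}$, compatibly with the maps in the tower. We can therefore model the fibres in the tower by mapping cones.

\begin{definition}\label{Cones}
For $1\leqslant j\leqslant k\leqslant d$ let $C_{j,k}'$ be the set of triples $(t,\alpha,\theta)$ with $t\geqslant0$ and $\alpha\in s_{0}(V_{0})$, where
\[
\theta\in\mathcal{L}(P_{k}(\alpha),V_{1})\ \text{ if }t>0,\qquad\theta\in\mathcal{L}(P_{j-1}(\alpha),V_{1})\ \text{ if }t=0.
\]
Give it the quotient topology from $[0,\infty)\times s_{0}(V_{0})\times\Ell$ and set $C_{j,k}:=(C_{j,k}')_{\infty}$.
\end{definition}

As before, $(t,\alpha,t\theta\lambda_{k}(\alpha),\theta\lambda_{j-1}(\alpha))$ embeds $C_{j,k}'$ as a closed semialgebraic set, and the quotient map is proper. The space $C_{j,k}$ is the reduced mapping cone of $A_{k}\to A_{j-1}$, so there is a cofibre sequence
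\[
A_{k}\to A_{j-1}\to C_{j,k}\overset{c}{\to}\tilde{X}_{k}\to\tilde{X}_{j-1}.
\]
Here $c$ is the collapse onto the open set $\{t>0\}$, which we identify with $\tilde{X}_{k}'$ by $(t,\alpha,\theta)\mapsto(\alpha+\log t,\theta)$. From now on we take $X_{j,k}:=S^{-\svo}\wedge C_{j,k}$ for $j\geqslant1$, together with $X_{0,k}:=X_{k}$ and $L_{k}:=X_{k,k}$. Up to sign, $\delta_{k}$ is obtained from the inclusion $A_{k-1}\to C_{k,k}$ by smashing with $S^{1-\svo}$.

The mapping cones of two composable maps and of their composite form a cofibre sequence. Hence for $0\leqslant j<k$ we have a cofibre sequence
\begin{equation}\label{SegmentSequence}
L_{k}\overset{\iota}{\to}X_{j,k}\to X_{j,k-1}.
\end{equation}
For $j\geqslant1$ the map $\iota$ comes from the quotient map $C_{k,k}\to C_{j,k}$. For $j=0$ it comes from $c$, and it factors through $X_{1,k}$.

\subsection{The layers}\label{Layers}

Let $1\leqslant k\leqslant d$. Following \cite{Ullman} we put coordinates on the open set
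\[
s_{k}(V_{0}):=\{\alpha\in\svo:\dim P_{k}(\alpha)=k\}.
\]

\begin{lemma}\label{Gap}
The map $(W,\beta,\psi)\mapsto\beta\oplus(a_{k}(\beta)-e^{\psi})$ is a $G$--homeomorphism from the total space of $s(T)\oplus s(T^{\bot})$ over $G_{k}(V_{0})$ to $s_{k}(V_{0})$. The part of $\tilde{X}_{k}'$ over $s_{k}(V_{0})$ is the pullback along $P_{k}$ of the bundle $\mathcal{L}(T,V_{1})\to G_{k}(V_{0})$.
\end{lemma}
\begin{proof}
On $s_{k}(V_{0})$ there is a gap in the spectrum below $a_{k}(\alpha)$, so the spectral subspace $W=P_{k}(\alpha)$ depends continuously on $\alpha$. The inverse map is given by $W$, $\beta=\alpha|_{W}$ and $\psi=\log((a_{k}(\alpha)-\alpha)|_{W^{\bot}})$. For the second claim, note that $\lambda_{k}(\alpha)$ is invertible on $W$. So $\theta|_{W}$ and $\theta\lambda_{k}(\alpha)$ are continuous functions of each other and of $\alpha$.
\end{proof}

For $1\leqslant j\leqslant k$ let $U_{j,k}\subseteq C_{j,k}'$ be the open set where $\alpha\in s_{k}(V_{0})$. Let $D_{j,k}$ be the space of tuples $(W,\psi,b,t,\theta)$ with
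\[
W\in G_{k}(V_{0}),\quad\psi\in s(W^{\bot}),\quad b\in s(W),\quad a_{j}(b)=0,\quad t\geqslant0,\quad\theta\in\Ell.
\]
To such a tuple we associate the traceless part $\alpha$ of $b\oplus(a_{k}(b)-e^{\psi})$, so that $b=(\alpha-a_{j}(\alpha))|_{W}$. By Lemma~\ref{Gap} this identifies $D_{j,k}$ with $[0,\infty)\times(s_{0}(V_{0})\cap s_{k}(V_{0}))\times\Ell$. We record the consequence.

\begin{lemma}\label{Coordinates}
For $1\leqslant i\leqslant k$ there is a proper quotient map $D_{j,k}\to U_{i,k}$. It remembers $W$, $\psi$, $b$ and $t$. It remembers the restriction of $\theta$ to $W$ if $t>0$, and to $P_{i-1}(\alpha)=\IM((b-a_{i}(b))^{+})$ if $t=0$. \qed
\end{lemma}

Let $Z_{k}'$ be the total space of $\Hom(T,V_{1})\oplus s(T^{\bot})$ over $G_{k}(V_{0})$. We write its points as $(W,\gamma,\psi)$ and its Thom space as $Z_{k}$.

\begin{proposition}\label{LayerProp}
The formula
\[
(W,\psi,b,t,\theta)\mapsto(W,\ \theta\circ(b-a_{k}(b)+t),\ \psi)
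\]
defines a $G$--homeomorphism $U_{k,k}\cong Z_{k}'$, and the resulting collapse $\kappa\co C_{k,k}\to Z_{k}$ is a $G$--homotopy equivalence. Consequently
\[
L_{k}\simeq S^{-\svo}\wedge Z_{k}\simeq G_{k}(V_{0})^{\Hom(T,V_{1}-V_{0})\oplus\ad(T)}.
\]
\end{proposition}
\begin{proof}
The map $(b,t)\mapsto\beta:=b-a_{k}(b)+t$ is a homeomorphism onto the nonnegative elements of $s(W)$, and $t$ is the least eigenvalue of $\beta$. By polar decomposition the formula is a proper surjection $D_{j,k}\to Z_{k}'$. The map $\gamma=\theta\beta$ records exactly $\beta=(\gamma^{\dag}\gamma)^{1/2}$ and the restriction of $\theta$ to $\IM(\beta)$. This image is $W$ if $t>0$ and $\IM(b-a_{k}(b))$ if $t=0$. By Lemma~\ref{Coordinates}, $Z_{k}'$ and $U_{k,k}$ are therefore the same quotient of $D_{j,k}$.

On the complement of $U_{k,k}$ we have $P_{k}(\alpha)=P_{k-1}(\alpha)$. So the complement is $[0,\infty)\times Y$ for a closed subset $Y\subseteq A_{k}'$. Its compactification is the cone on $Y_{\infty}$, which is a $G$--contractible subcomplex of $C_{k,k}$. Hence $\kappa$ is a $G$--homotopy equivalence.

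The last claim follows from the isomorphism of $G$--bundles
\begin{equation}\label{BundleIdentity}
\Hom(T,V_{0})\oplus s(T^{\bot})\cong\svo\oplus\ad(T),
\end{equation}
both sides of which are $\ad(T)\oplus s(T)\oplus\Hom(T,T^{\bot})\oplus s(T^{\bot})$.
\end{proof}

\section{A pairing on the tower}\label{Pairing}

The following result is the key step in the proof of Theorem~\ref{IntroRange}.

\begin{theorem}\label{PairingThm}
Let $1\leqslant j\leqslant k\leqslant d$ and put $m:=k-j$. There is a map of $G$--spectra $\mu\co X_{j,k}\wedge X_{m}\to L_{k}$ such that
\[
\xymatrix@C=1.5cm{L_{k}\wedge X_{m}\ar[r]^{\iota\wedge1}\ar[dr]_{1\wedge\epsilon_{m}}&X_{j,k}\wedge X_{m}\ar[d]^{\mu}\\&L_{k}}
\]
commutes up to homotopy.
\end{theorem}
\begin{proof}
For $u\in[0,1]$ define a $G$--map
\begin{align*}
f_{u}\co D_{j,k}\times\svo\times\Ell&\to Z_{k}'\times\svo\\
((W,\psi,b,t,\theta),\alpha',\theta')&\mapsto((W,\gamma_{u},\psi),\ \alpha'+ub),
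\end{align*}
where $b$ is extended by zero on $W^{\bot}$ in the last entry, and
\[
\gamma_{u}:=\theta\circ\bigl(ub^{+}+(1-u)(b-a_{k}(b))+t\bigr)-u\,\theta'\lambda_{m}(\alpha')|_{W}.
\]

We first show that $\gamma_{u}$ and $\alpha'+ub$ both vanish only if $b$, $t$ and $\alpha'$ all do. Suppose that they vanish. Since $a_{j}(b)=0$, the endomorphism $\alpha'=-ub$ of $V_{0}$ has at most $m$ positive eigenvalues and at least $m+1$ nonnegative ones. Thus $a_{m+1}(\alpha')=0$ and $\lambda_{m}(\alpha')=ub^{-}$. As $\theta$ and $\theta'$ are isometries, the equation $\gamma_{u}=0$ gives
\begin{equation}\label{NormEquation}
\bigl\|\bigl(ub^{+}+(1-u)(b-a_{k}(b))+t\bigr)w\bigr\|=u^{2}\|b^{-}w\|\quad\text{for all }w\in W.
\end{equation}
Take $w$ to be an eigenvector of $b$ for the eigenvalue $a_{1}(b)\geqslant0$. Then $b^{-}w=0$, so
\[
ua_{1}(b)+(1-u)(a_{1}(b)-a_{k}(b))+t=0.
\]
The three terms are nonnegative, so each is zero. In particular $t=0$. If $u<1$ then $a_{1}(b)=a_{k}(b)$, and $a_{j}(b)=0$ forces $b=0$. If $u=1$ then $b^{+}=0$, and \eqref{NormEquation} gives $b^{-}=0$. In both cases $b=0$, and hence $\alpha'=0$.

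Next we show that the homotopy $f$ is proper. The pair $(\gamma_{u},\alpha'+ub)$ does not depend on $\psi$. It is positively homogeneous of degree one in $(b,t,\alpha')$, because $m<d$. The remaining variables $u$, $W$, $\theta$ and $\theta'$ range over a compact space. By the previous paragraph and compactness, there is a constant $\eta>0$ with
\[
\|\gamma_{u}\|+\|\alpha'+ub\|\geqslant\eta\,(\|b\|+t+\|\alpha'\|).
\]
Since $f_{u}$ also retains $\psi$, the homotopy is proper.

Finally we pass to quotients using Lemma~\ref{Coordinates}. The isometry $\theta'$ enters only through $\theta'\lambda_{m}(\alpha')$, which is a function on $\tilde{X}_{m}'$. When $t=0$, the map $f_{1}$ uses $\theta$ only on $\IM(b^{+})$. So it descends to a proper map $U_{j,k}\times\tilde{X}_{m}'\to Z_{k}'\times\svo$. Precomposing with the collapse onto $U_{j,k}$ gives
\[
\tilde{\mu}\co C_{j,k}\wedge\tilde{X}_{m}\to Z_{k}\wedge S^{\svo}.
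\]
When $t=0$, each $f_{u}$ uses $\theta$ only on $\IM(b-a_{k}(b))$, which contains $\IM(b^{+})$. So the whole homotopy descends to $U_{k,k}\times\tilde{X}_{m}'$. The preimage of $U_{j,k}$ in $C_{k,k}'$ is $U_{k,k}$. We therefore obtain a based $G$--homotopy
\[
C_{k,k}\wedge\tilde{X}_{m}\to Z_{k}\wedge S^{\svo}
\]
which is $\tilde{\mu}\circ(\iota\wedge1)$ at $u=1$ and $\kappa\wedge\tilde{\epsilon}_{m}$ at $u=0$. Desuspend each factor by $\svo$ and compose with the inverse of the equivalence $\kappa$ to obtain $\mu$.
\end{proof}

\begin{corollary}\label{SectionSplits}
If $\epsilon_{m}$ has a section, then every segment $[j,k]$ with $k-j\leqslant m$ splits.
\end{corollary}
\begin{proof}
By \eqref{SegmentSequence} it is enough to find a retraction of $\iota\co L_{k}\to X_{j,k}$ whenever $0<k-j\leqslant m$. Since $\epsilon_{m}$ factors through $\epsilon_{k-j}$, the latter has a section $\sigma$. If $j\geqslant1$ then $\mu\circ(1\wedge\sigma)$ is a retraction, by Theorem~\ref{PairingThm}.

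If $j=0$ then $\sigma$ splits the cofibre sequence $X_{1,k}\to X_{k}\to S^{0}$, so $X_{1,k}\to X_{k}$ has a retraction. The map $L_{k}\to X_{1,k}$ is the identity if $k=1$, and otherwise has a retraction by the case $j=1$. Compose the two retractions.
\end{proof}

\section{The range of the splitting}\label{Range}

It remains to decide when $\epsilon_{m}$ has a section. Below $\ell$ the obstruction groups vanish.

\begin{proposition}\label{SectionExists}
If $m\leqslant d$ and $m<\ell$, then $\epsilon_{m}$ has a section.
\end{proposition}
\begin{proof}
We lift the identity of $S^{0}=X_{0}$ one stage at a time. The obstruction to lifting from $X_{k-1}$ to $X_{k}$ is a map $S^{0}\to\Sigma L_{k}$, that is, a stable $G$--map $S^{\svo}\to\Sigma Z_{k}$. We show that every such map is null when $1\leqslant k\leqslant m$.

Let $H\leqslant G$ and let $W\in G_{k}(V_{0})^{H}$. The irreducible $H$--constituents of $W$ have dimension at most $k<\ell$, so none of them is deficient. Hence $\dim_{\R}\Hom_{H}(W,V_{1})\geqslant\dim_{\R}\Hom_{H}(W,V_{0})$. Taking fixed points in \eqref{BundleIdentity} gives
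\[
\dim_{\R}\Hom_{H}(W,V_{1})+\dim_{\R}s(W^{\bot})^{H}\geqslant\dim_{\R}\svo^{H}.
\]
Thus $Z_{k}^{H}$ is a wedge, indexed by the components of $G_{k}(V_{0})^{H}$, of Thom spaces of bundles of real rank at least $\dim_{\R}\svo^{H}$. Its suspension is $(\dim_{\R}\svo^{H})$--connected, and Lemma~\ref{Vanishing} applies.
\end{proof}

\subsection{The obstruction}\label{Obstruction}

A deficient representation is detected by an Euler class on the fixed points of its subgroup.

\begin{proposition}\label{NoSection}
If $H\leqslant G$ has a deficient irreducible representation $\rho$ of dimension $r$, then $\epsilon_{r}$ has no section.
\end{proposition}
\begin{proof}
Cohomology has coefficients in $\F_{2}$. Let $p>q$ be the multiplicities of $\rho$ in $V_{0}$ and $V_{1}$, and let $D$ be the real division algebra $\Hom_{H}(\rho,\rho)$. The $H$--subrepresentations of $V_{0}$ isomorphic to $\rho$ form a component $P$ of $G_{r}(V_{0})^{H}$. It is the projective space of $D$--lines in $\Hom_{H}(\rho,V_{0})\cong D^{p}$. So $H^{*}(P)=\F_{2}[y]/(y^{p})$, where $y$ is the mod $2$ Euler class of the tautological $D$--line bundle.

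The bundle $\xi:=\Hom_{H}(T,V_{1})$ over $P$ is a sum of $q$ copies of the dual of that line bundle. Its mod $2$ Euler class is therefore $y^{q}$. Since $q\leqslant p-1$, the top class $y^{p-1}$ is a multiple of $y^{q}$, and so it pulls back to zero on the sphere bundle $S(\xi)$. This includes the case $q=0$, when $S(\xi)$ is empty. By Schur's lemma, an $H$--map out of an irreducible representation is a real multiple of an isometry, or zero. So $S(\xi)$ is the bundle $\mathcal{L}(T,V_{1})^{H}$ over $P$.

Let $\Omega\subseteq\svo^{H}$ be the set of $\alpha$ with $P_{r}(\alpha)\in P$, and let $\Omega'$ be its preimage in $(\tilde{X}_{r}')^{H}$. By Lemma~\ref{Gap}, $\Omega$ is open and is the total space of a vector bundle over $P$, and $\Omega'$ is the pullback of that bundle to $S(\xi)$. Consider the commutative square
\[
\xymatrix{\tilde{X}_{r}^{H}\ar[r]\ar[d]_{\tilde{\epsilon}_{r}^{H}}&\Omega'_{\infty}\ar[d]\\S^{\svo^{H}}\ar[r]&\Omega_{\infty}}
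\]
whose rows are collapses, and put $n:=\dim_{\R}\svo^{H}$. The bottom map is an isomorphism on $\tilde{H}^{n}=\F_{2}$, because $\Omega$ is a nonempty connected open subset of $\svo^{H}$. Under the Thom isomorphism the generator of $\tilde{H}^{n}(\Omega_{\infty})$ corresponds to $y^{p-1}$, so the right-hand map is zero on $\tilde{H}^{n}$. Hence $\tilde{\epsilon}_{r}^{H}$ kills the top class of the sphere. It follows that $\Phi^{H}\epsilon_{r}$ has no section, and so neither has $\epsilon_{r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroRange}]
Proposition~\ref{SectionExists} shows that (1) implies (2), and Corollary~\ref{SectionSplits} shows that (2) implies (4). Statement (3) says that the segment $[0,m]$ splits, so it follows from (4). Composing sections of $\pi_{1},\ldots,\pi_{m}$ shows that (3) implies (2). Finally, if $\ell\leqslant m$ then a section of $\epsilon_{m}$ would give a section of $\epsilon_{\ell}$, which contradicts Proposition~\ref{NoSection}. So (2) implies (1).
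\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroCriterion}]
If (1) holds then $\ell=\infty$, and (2) follows from Theorem~\ref{IntroRange}. Clearly (2) implies both (3) and (4). Either of these makes $L_{d}$ a retract of $\Ell_{+}$. Now $L_{d}\simeq S^{\Hom(V_{0},V_{1})-\svo}$, so $\Phi^{G}L_{d}$ is a sphere and is not contractible. Hence $\Ell^{G}$ is nonempty, which is (1).
\end{proof}

\begin{example}\label{EveryRange}
Let $\K=\C$ and $1\leqslant r\leqslant d$. Let $G=U(r)$ with its standard representation $E$, and let $E'$ be the kernel of the contraction $\Sym^{2}(E)\otimes E^{*}\to E$. We claim that $\ell=r$ for
\[
V_{0}=E\oplus\C^{d-r},\qquad V_{1}=E'\oplus\C^{d}.
\]
The space $\Hom_{G}(E,\Sym^{2}(E)\otimes E^{*})\cong\Hom_{G}(E\otimes E,\Sym^{2}(E))$ is one-dimensional and the contraction is surjective. So $E$ does not occur in $E'$, and it is deficient for $G$. For a subgroup that acts irreducibly on $E$, no representation other than $E$ can be deficient.

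Suppose instead that $H$ preserves a nontrivial decomposition $E=W\oplus W'$. Then $\Sym^{2}(E)\otimes E^{*}$ has the independent $H$--summands
\[
\Sym^{2}(W)\otimes W^{*},\quad W\otimes W'\otimes W'^{*},\quad W\otimes W'\otimes W^{*},\quad\Sym^{2}(W')\otimes W'^{*},
\]
which contain $W$, $W$, $W'$ and $W'$ respectively. So $E'|_{H}$ contains $E|_{H}$, and nothing is deficient for $H$. This proves the claim.
\end{example}

For $r\geqslant2$ this example has $G$ connected and $\delta_{1}=0$, although $V_{0}$ is not a subrepresentation of $V_{1}$. So the non-splitting stated in \cite[Theorem 5.4]{Ullman} cannot always be detected by $\delta_{1}$, as the argument given there would require. The statement itself is correct, by Theorem~\ref{IntroCriterion}.

\section{The subrepresentation case}\label{Subrepresentation}

In this section we fix an equivariant isometry $I\co V_{0}\to V_{1}$ and prove Theorem~\ref{IntroConjecture}. The map $\tilde{r}_{k}$ is the compactification of the proper map
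\[
\svo\times F_{k}\to\tilde{X}_{k}',\qquad(\alpha,\theta)\mapsto(\alpha,\theta|_{P_{k}(\alpha)}).
\]
We compare both $L_{k}$ and $F_{k}/F_{k-1}$ with one open subset of $\tilde{X}_{k}'$. It is a fibrewise form of the cell that Miller and Crabb use to split off the top of a Stiefel manifold.

\begin{definition}\label{BigCell}
For $1\leqslant k\leqslant d$ let $O_{k}\subseteq\tilde{X}_{k}'$ be the open set of pairs $(\alpha,\theta)$ such that $\alpha\in s_{k}(V_{0})$ and $\theta-I$ is injective on $P_{k}(\alpha)$. Let $\tilde{q}_{k}\co\tilde{X}_{k}\to(O_{k})_{\infty}$ be the collapse. We write $q_{k}\co X_{k}\to Q_{k}$ for its desuspension by $\svo$.
\end{definition}

\begin{lemma}\label{LayerToCell}
The composite $L_{k}\to X_{k}\overset{q_{k}}{\to}Q_{k}$ is an equivalence.
\end{lemma}
\begin{proof}
The identification of $\tilde{X}_{k}'$ with $\{t>0\}\subset C_{k,k}'$ makes $O_{k}$ an open subset of $U_{k,k}\cong Z_{k}'$. The map $\tilde{q}_{k}\circ c$ is then $\kappa$ followed by the collapse $Z_{k}\to(O_{k})_{\infty}$. By Lemmas~\ref{Gap} and~\ref{Cayley}, the projection $O_{k}\to G_{k}(V_{0})$ has the structure of a $G$--vector bundle, with fibre
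\[
s(W)\oplus s(W^{\bot})\oplus\Hom(W,I(W)^{\bot})\oplus\ad(W)
\]
over $W$. The inclusion $O_{k}\to Z_{k}'$ commutes with the projections to $G_{k}(V_{0})$, both of which are $G$--homotopy equivalences. So it is a $G$--homotopy equivalence. Now apply Lemma~\ref{Collapse} and Proposition~\ref{LayerProp}.
\end{proof}

The comparison with the filtration rests on a fact from linear algebra.

\begin{lemma}\label{Extension}
Let $W\in G_{k}(V_{0})$, and let $\theta_{0}\in\mathcal{L}(W,V_{1})$ be such that $\theta_{0}-I$ is injective on $W$. Then $\theta_{0}$ has exactly one extension to an element of $F_{k}$.
\end{lemma}
\begin{proof}
Put
\[
K:=\{v\in V_{0}:\langle Iv,\theta_{0}w\rangle=\langle v,w\rangle\text{ for all }w\in W\}.
\]
This is the orthogonal complement of $I^{\dag}(\theta_{0}-I)W$, so $\dim(K)\geqslant d-k$. If $w\in K\cap W$ then
\[
\|\theta_{0}w-Iw\|^{2}=2\|w\|^{2}-2\operatorname{Re}\langle Iw,\theta_{0}w\rangle=0,
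\]
so $w=0$. Hence $V_{0}=W\oplus K$, though not orthogonally in general. The linear map equal to $\theta_{0}$ on $W$ and to $I$ on $K$ is an isometry, by the definition of $K$, and it lies in $F_{k}$.

If $\theta\in F_{k}$ is any extension of $\theta_{0}$, then $\Ker(\theta-I)\subseteq K$ because $\theta$ is an isometry. This kernel has dimension at least $d-k$, so it equals $K$. Thus $\theta$ is the extension just constructed.
\end{proof}

\begin{lemma}\label{StratumToCell}
The map $q_{k}\circ r_{k}$ is the quotient map $(F_{k})_{+}\to F_{k}/F_{k-1}$ followed by an equivalence $F_{k}/F_{k-1}\to Q_{k}$.
\end{lemma}
\begin{proof}
Write $K_{\theta}:=\Ker(\theta-I)$. The preimage of $O_{k}$ in $\svo\times F_{k}$ is
\[
O_{k}':=\{(\alpha,\theta)\in s_{k}(V_{0})\times F_{k}:P_{k}(\alpha)\cap K_{\theta}=0\}.
\]
The map $O_{k}'\to O_{k}$ is proper, being the restriction of a proper map to a full preimage. It is bijective by Lemma~\ref{Extension}, so it is a homeomorphism.

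On $O_{k}'$ we have $\dim(K_{\theta})=d-k$. Thus $O_{k}'$ is an open subset of $M:=\svo\times(F_{k}\setminus F_{k-1})$, which is a smooth $G$--manifold by Lemma~\ref{Cayley}. Consequently $\tilde{q}_{k}\circ\tilde{r}_{k}$ is the composite
\[
S^{\svo}\wedge(F_{k})_{+}\to S^{\svo}\wedge(F_{k}/F_{k-1})=M_{\infty}\to(O_{k}')_{\infty}\cong(O_{k})_{\infty}.
\]
By Lemma~\ref{Collapse} it is enough to show that $O_{k}'\to M$ is a $G$--homotopy equivalence. Equivalently, we must show this for the projection $O_{k}'\to F_{k}\setminus F_{k-1}$.

Let $B$ be the space of pairs $(W,\theta)$ with $\theta\in F_{k}\setminus F_{k-1}$ and $W$ a linear complement to $K_{\theta}$. The projection factors as $O_{k}'\to B\to F_{k}\setminus F_{k-1}$. The first map is a $G$--vector bundle, by Lemma~\ref{Gap}. So is the second, because the complements to $K_{\theta}$ are the graphs of the elements of $\Hom(K_{\theta}^{\bot},K_{\theta})$.
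\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroConjecture}]
We use the following observation twice. If $A\to B\overset{p}{\to}C$ is a cofibre sequence of spectra and $g\co B\to A'$ restricts to an equivalence on $A$, then $(p,g)\co B\to C\times A'$ is an equivalence.

The map $r_{0}$ is the identity of $S^{0}$. Let $k\geqslant1$ and assume that $r_{k-1}$ is an equivalence. By Lemma~\ref{LayerToCell} and the observation, the map
\[
(\pi_{k},q_{k})\co X_{k}\to X_{k-1}\times Q_{k}
\]
is an equivalence. The restriction of $\pi_{k}r_{k}$ to $(F_{k-1})_{+}$ is $r_{k-1}$. So the observation, applied to $(F_{k-1})_{+}\to(F_{k})_{+}\to F_{k}/F_{k-1}$, and Lemma~\ref{StratumToCell} show that $(\pi_{k}r_{k},q_{k}r_{k})$ is also an equivalence. Hence $r_{k}$ is an equivalence. This proves the stable statement.

It follows that $\tilde{r}_{k}^{H}$ is an isomorphism on integral homology for every $H$. By the equivariant Whitehead theorem, the unstable statement will follow once each $\tilde{r}_{k}^{H}$ is a homotopy equivalence. As $\tilde{r}_{d}$ is the identity, we may assume that $k<d$.

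Suppose first that $V_{0}|_{H}$ is irreducible. Then $\svo^{H}=\R$, and $P_{k}(\alpha)=0$ for scalar $\alpha$. For $\theta\in F_{k}^{H}$ the kernel $K_{\theta}$ is a nonzero subrepresentation, so $\theta=I$. Thus $\tilde{r}_{k}^{H}$ is the identity of $S^{1}$.

Otherwise $s_{0}(V_{0})^{H}\neq0$, and the source of $\tilde{r}_{k}^{H}$ is a double suspension. The target is $\Sigma A_{k}^{H}$, and we claim that $A_{k}^{H}$ is path connected. A point $(\alpha,\theta)$ with $\alpha\neq0$ is joined to $\infty$ by scaling $\alpha$. There is only one point with $\alpha=0$, and it is joined to $\infty$ by the path $u\mapsto(u\alpha_{0},I|_{P_{k}(u\alpha_{0})})$ for any nonzero $\alpha_{0}\in s_{0}(V_{0})^{H}$. So $\tilde{r}_{k}^{H}$ is a homology isomorphism between simply connected complexes, and hence a homotopy equivalence.
\end{proof}

\section{Beyond the first obstruction}\label{Beyond}

We now prove Theorem~\ref{IntroBorsukUlam}, so $\K=\C$. Let $\Gamma=SL_{2}(\F_{5})\subset SU(2)$ be the binary icosahedral group, of order $120$, and let $\rho$ be its two-dimensional representation given by this inclusion. Write the regular representation as $\C[\Gamma]=\C\oplus\rho^{\oplus2}\oplus R$, so that $R$ contains neither $\C$ nor $\rho$. Given $J$, $M$ and $N$, put
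\begin{equation}\label{Universal}
G:=J\times\Gamma,\qquad V_{0}:=\C\oplus\rho,\qquad V_{1}:=M\oplus(N\otimes\rho)\oplus(\C[J]\otimes R)^{\oplus n}.
\end{equation}
We show that the theorem holds for all sufficiently large $n$. Let $\mathcal{F}$ be the family of subgroups of $G$ that do not contain $\Gamma$. The last summand of $V_{1}$ serves to make these subgroups irrelevant.

\begin{lemma}\label{Multiplicities}
Let $H\in\mathcal{F}$, and write $h(W):=\dim_{\C}\Hom_{H}(W,\C[J]\otimes R)$ for $H$--invariant subspaces $W\subseteq V_{0}$. Then $h(W)>0$ whenever $W\neq0$. Moreover $h(W_{1})<h(W_{2})$ for every invariant line $W_{1}$ and every invariant plane $W_{2}$.
\end{lemma}
\begin{proof}
Let $K:=H\cap\Gamma$, which has index $i\geqslant2$ in $\Gamma$. The representation $\C[J]\otimes R$ is induced from $R$, and $J$ centralizes $\Gamma$. So the double coset formula and Frobenius reciprocity give $h(W)=[G:H\Gamma]\,h'(W)$, where
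\[
h'(W):=\dim_{\C}\Hom_{K}(W,R)=i\dim(W)-\dim_{\C}\Hom_{K}(W,\C\oplus\rho^{\oplus2}).
\]
It is enough to prove the claims for $h'$ and $K$--invariant subspaces. If $\rho|_{K}$ is irreducible then $W_{1}=\C$ and $W_{2}=\rho$, and $0<h'(\C)=i-1<2i-2=h'(\rho)$. Otherwise $K$ lies in a maximal torus of $SU(2)$, so it is cyclic of order at most $10$, and $i\geqslant12$. Every $K$--invariant subspace is then a sum of invariant lines, and each line satisfies $0<i-5\leqslant h'(W_{1})\leqslant i$. Hence $h'(W_{2})\geqslant2i-10>i$.
\end{proof}

\begin{lemma}\label{Detection}
For $n$ sufficiently large, $\delta_{2}$ is null if and only if $\Phi^{\Gamma}\delta_{2}$ is null as a map of $J$--spectra.
\end{lemma}
\begin{proof}
Let $H\in\mathcal{F}$. Let $n_{1}$ be the largest value of $\dim_{\R}\Hom_{H}(W_{1},V_{1})$ over invariant lines $W_{1}\subset V_{0}$. Let $n_{2}$ be the least value of $\dim_{\R}\Hom_{H}(W_{2},V_{1})$ over invariant planes $W_{2}\subset V_{0}$. The semialgebraic map $(\tilde{X}_{1}')^{H}\to\svo$ has fibres of dimension at most $n_{1}$, so $\dim(\tilde{X}_{1}')^{H}\leqslant n_{1}+9$. The space $\Sigma Z_{2}^{H}$ is $n_{2}$--connected. By Lemma~\ref{Multiplicities} the difference $n_{2}-n_{1}$ tends to infinity with $n$. Choose $n$ so that it is at least $9$ for all $H\in\mathcal{F}$.

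Let $E\mathcal{F}_{+}\to S^{0}\to\tilde{E}\mathcal{F}$ be the isotropy separation sequence. The $H$--fixed set of $E\mathcal{F}_{+}\wedge\Sigma Z_{2}$ is equivalent to $\Sigma Z_{2}^{H}$ if $H\in\mathcal{F}$, and is a point otherwise. Lemma~\ref{Vanishing} therefore gives $[X_{1},E\mathcal{F}_{+}\wedge\Sigma L_{2}]^{G}=0$. So the map
\[
[X_{1},\Sigma L_{2}]^{G}\to[X_{1},\tilde{E}\mathcal{F}\wedge\Sigma L_{2}]^{G}\cong[\Phi^{\Gamma}X_{1},\Phi^{\Gamma}\Sigma L_{2}]^{J}
\]
is injective. The isomorphism here is the standard one of \cite[Section II.9]{LMS}, and the composite is $\Phi^{\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroBorsukUlam}]
Up to sign and suspension, $\Phi^{\Gamma}\delta_{2}$ is the composite
\[
A_{1}^{\Gamma}\to C_{2,2}^{\Gamma}\overset{\kappa}{\to}Z_{2}^{\Gamma}.
\]
An element $\alpha\in s_{0}(V_{0})^{\Gamma}$ is scalar on $\C$ and on $\rho$. Let $x\in\R$ be the first scalar minus the second; this is a coordinate on $s_{0}(V_{0})^{\Gamma}$. Then
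\[
(P_{1}(\alpha),P_{2}(\alpha))=\begin{cases}(\C,\C)&\text{if }x>0,\\(0,0)&\text{if }x=0,\\(0,\rho)&\text{if }x<0.\end{cases}
\]
The only $\Gamma$--invariant plane in $V_{0}$ is $\rho$, and $\Hom_{\Gamma}(\rho,V_{1})=N$. So $Z_{2}^{\Gamma}=S^{N}\wedge S^{1}$. By the formula in Proposition~\ref{LayerProp}, the composite sends points with $x\geqslant0$ to the basepoint, and the point with coordinate $x<0$ to $(\gamma,\psi)=(0,\log(-x))$. It is thus the collapse $A_{1}^{\Gamma}\to S^{1}$ onto $\{x<0\}$ followed by the suspension of $S^{0}\to S^{N}$.

Since $\mathcal{L}(\C,V_{1})^{\Gamma}=S(M)$, the space $(A_{1}')^{\Gamma}$ is the union of the half-line $\{x\leqslant0\}$ and $(0,\infty)\times S(M)$. The half-line compactifies to an interval. So the collapse onto $\{x>0\}$ is a $J$--homotopy equivalence $A_{1}^{\Gamma}\simeq\Sigma S(M)_{+}$. The collapse onto $\{x<0\}$ factors through $A_{0}^{\Gamma}=\R_{\infty}$, where the collapses onto the two open half-lines agree up to sign and homotopy. It therefore corresponds, up to sign, to the suspension of the projection $S(M)_{+}\to S^{0}$.

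Thus $\Phi^{\Gamma}\delta_{2}$ is null exactly when $S(M)_{+}\to S^{0}\to S^{N}$ is stably null. Lemma~\ref{Detection} completes the proof.
\end{proof}

\begin{corollary}\label{NoCriterion}
Let $J$ be cyclic of prime order $p$, let $\chi$ be a faithful one-dimensional representation of $J$, and let $a,b\geqslant1$. Take $M=\chi^{\oplus a}$ and $N=\chi^{\oplus b}$ in \eqref{Universal}, with $n$ sufficiently large. Then the only deficient representations are $\C$ and $\rho$, regarded as representations of $G$ itself, and $\delta_{1}\neq0$. However, $\delta_{2}$ is null if and only if $a\leqslant b$.
\end{corollary}
\begin{proof}
For $n\geqslant3$, Lemma~\ref{Multiplicities} shows that nothing is deficient for a subgroup in $\mathcal{F}$. The other subgroups are $\Gamma$ and $G$. The restriction $V_{1}|_{\Gamma}$ contains $V_{0}$, whereas neither $\C$ nor $\rho$ occurs in the $G$--representation $V_{1}$. So $\ell=1$, and $\delta_{1}\neq0$ by Theorem~\ref{IntroRange}.

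If $a\leqslant b$ then the inclusion $S(M)\subseteq S(N)$ gives a null homotopy of $S(M)_{+}\to S^{N}$. If $a>b$ then this map is nonzero in mod $p$ Borel cohomology, because the Euler class of $N$ generates $H^{2b}(S(M)/J;\F_{p})\cong\F_{p}$. Now apply Theorem~\ref{IntroBorsukUlam}.
\end{proof}

\end{document}
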